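\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \Tr {\mathrm{Tr}}
\def \Cov {\mathrm{Cov}}
\def \Var {\mathrm{Var}}
\def \Ent {\mathrm{Ent}}
\def \Id {\mathrm{Id}}
\def \LS {\mathrm{LS}}
\def \TT {\mathrm{T}}
\def \GG {\mathcal G}
\def \cP {\mathcal P}
\def \cE {\mathcal E}
\def \hh {\mathsf h}
\def \eps {\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\Large Entropy-efficient decompositions into log-Sobolev components, with optimal mean-field bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

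\begin{abstract}
Eldan showed that a measure $\mu$ on $\RR^n$ can be decomposed, losing at most $\log\det(\Id+\Cov(\mu))$ of its entropy, into components whose covariance is bounded on average. We prove that for the same loss one can make every component, convolved with the standard Gaussian, satisfy a log-Sobolev inequality with constant $9$, and that $9$ is optimal. More generally, the constant $K$ costs $\frac{\sqrt K+1}{2(\sqrt K-1)}\log\det(\Id+\Cov(\mu))$, and this coefficient is optimal for every $K>1$. We also find the optimal cost of subgaussian components, and show that, with a larger dimension-free constant, the components can be obtained by conditioning on the cells of a partition. Finally, we show that the worst error of the mean-field approximation among Ising models with $n$ spins and $\|J\|_{S_2}^2\le F$ has order $F\log(2+n/F)$, for $1\le F\le n/2$. This improves Augeri's bound $\sqrt{nF}$.
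\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\RR^n$ with finite second moment. We look for a decomposition $\mu=\int\mu_\theta\,dm(\theta)$ into probability measures which meets two competing demands:
\begin{enumerate}
\item[(i)] little entropy is lost in passing from $\mu$ to its components;
\item[(ii)] each component is concentrated about as well as a prescribed Gaussian.
\end{enumerate}
Writing $D$ for relative entropy, the \emph{entropy loss} of the decomposition is
$$
\mathcal L=\EE_{\theta\sim m}D(\mu_\theta\|\mu).
$$
It is the mutual information between $\theta$ and a sample from $\mu_\theta$. If $\nu$ is a background measure for which $H_\nu(\mu)=-\int\log\frac{d\mu}{d\nu}\,d\mu$ is finite, then $\mathcal L=H_\nu(\mu)-\EE H_\nu(\mu_\theta)$.

On product spaces, the pinning lemma \cite{Mon08,RT12} gives decompositions with small average correlations. For general measures, the basic result is the following.

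\begin{theorem}[Eldan \cite{Eld20}]\label{thm:eldan}
For every positive definite matrix $L$, there is a decomposition of $\mu$ with
$$
\mathcal L\le\log\det(\Id+\Cov(\mu)L),\qquad \EE\,\Cov(\mu_\theta)\preceq L^{-1},\qquad \EE[\Cov(\mu_\theta)L\Cov(\mu_\theta)]\preceq\Cov(\mu).
$$
\end{theorem}

We strengthen this theorem in several ways.
\begin{itemize}
\item Our conclusions hold for every component, rather than on average.
\item Covariance bounds are replaced by dimension-free transportation and log-Sobolev inequalities, which control nonlinear functions as well.
\item The trade-off between the entropy loss and the log-Sobolev constant is optimal.
\item At the price of a larger constant, the mixture can be replaced by a partition of $\RR^n$.
\end{itemize}

Let $\Sigma$ be positive definite and let $\rho$ be a probability measure. We call $\rho$ \emph{$\Sigma$-subgaussian} if it has a mean $a$ and $\int e^{\langle v,x-a\rangle}d\rho\le e^{\langle v,\Sigma v\rangle/2}$ for all $v$. This implies $\Cov(\rho)\preceq\Sigma$. We say that $\rho$ satisfies Talagrand's inequality $\TT(\Sigma)$ if, for all probability measures $\eta$,
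$$
\inf_{X\sim\eta,\ X'\sim\rho}\EE\langle X-X',\Sigma^{-1}(X-X')\rangle\le2D(\eta\|\rho),
$$
where the infimum is over couplings. It satisfies the log-Sobolev inequality $\LS(\Sigma)$ if
$$
\Ent_\rho(f^2):=\int f^2\log\frac{f^2}{\int f^2d\rho}\,d\rho\le2\int\langle\nabla f,\Sigma\nabla f\rangle\,d\rho
$$
for all smooth $f$ such that $f$ and $\nabla f$ are bounded. By truncation, the inequality then holds whenever $f$ is smooth and $f,|\nabla f|\in L^2(\rho)$. The Gaussian $N(0,\Sigma)$ has all three properties \cite{Gro75,Tal96}. Finally, for $s>0$ and $\lambda\ge0$ put
$$
\phi_s(\lambda)=\log_+\lambda+(1+s)\log\Bigl(1+\frac{\min(\lambda,1)}{s}\Bigr).
$$

\begin{theorem}[Main decomposition theorem]\label{thm:main}
Let $L$ be positive definite, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Cov(\mu)L$, and let $s>0$. There is a decomposition of $\mu$ with
\begin{equation}\label{eq:loss}
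\mathcal L\le\frac12\sum_{i=1}^n\phi_s(\lambda_i)\le\frac{1+s}{2}\log\det\Bigl(\Id+\frac1s\Cov(\mu)L\Bigr),
\end{equation}
such that for every $\theta$:
\begin{enumerate}
\item $\mu_\theta$ is $L^{-1}$-subgaussian, and in particular $\Cov(\mu_\theta)\preceq L^{-1}$;
\item $\mu_\theta*N(0,sL^{-1})$ satisfies $\TT\bigl((1+s)L^{-1}\bigr)$;
\item for every $t>s$, $\mu_\theta*N(0,tL^{-1})$ satisfies $\LS\bigl(\frac{t(1+t)}{t-s}L^{-1}\bigr)$.
\end{enumerate}
\end{theorem}

The case $s=1$ contains Theorem \ref{thm:eldan}. Indeed, Property 1 gives $\Cov(\mu_\theta)L\Cov(\mu_\theta)\preceq\Cov(\mu_\theta)$, and $\EE\,\Cov(\mu_\theta)\preceq\Cov(\mu)$. The constant in Property 2 is the one that we would get if $\mu_\theta$ were $N(0,L^{-1})$.

\begin{remark}
The convolution cannot be dropped: a measure on $\{\pm1\}^n$ satisfies $\TT(\Sigma)$ or $\LS(\Sigma)$ only if it is a point mass. Inequalities for the convolution do, however, bound higher-order correlations of $\mu_\theta$ itself. For example, let $L=\Id$ and $s=1$, let $a$ be the mean of $\mu_\theta$, and let $u(x)=\langle x-a,M(x-a)\rangle$ with $M$ symmetric. Property 2 implies the Poincar\'e inequality with constant $2$ \cite{OV00}, so $\Var_{\mu_\theta}(u)\le\Var_{\mu_\theta*N(0,\Id)}(u)\le16\,\Tr(M^2)$.
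\end{remark}

One might hope that the log-Sobolev constant could also be made Gaussian within the budget of Theorem \ref{thm:eldan}, that is, that $\mu_\theta*N(0,L^{-1})$ could satisfy $\LS(2L^{-1})$. This is false. The next theorem shows that the correct constant is $9$, and gives the whole trade-off.

\begin{theorem}[Optimal trade-off]\label{thm:optimal}
Let $K>1$ and $c(K)=\dfrac{\sqrt K+1}{2(\sqrt K-1)}$.
\begin{enumerate}
\item For every $\mu$ and every positive definite $L$, there is a decomposition with
$$\mathcal L\le c(K)\log\det(\Id+\Cov(\mu)L)$$
in which every $\mu_\theta*N(0,L^{-1})$ satisfies $\LS(KL^{-1})$.
\item For every $0<c<c(K)$, there are a dimension $n$ and a measure $\mu$ on $\RR^n$ such that any decomposition in which every $\mu_\theta*N(0,\Id)$ satisfies $\LS(K\,\Id)$ has
$$\mathcal L>c\,\Tr\,\Cov(\mu)\ge c\log\det(\Id+\Cov(\mu)).$$
\end{enumerate}
\end{theorem}

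If only Property 1 is required, we may take $s$ large. As $s\to\infty$, the function $\phi_s$ tends to $\phi_\infty(\lambda)=\log_+\lambda+\min(\lambda,1)$. This limit cannot be lowered at any point.

\begin{proposition}\label{prop:subg}
Let $\lambda,\eps>0$. For all large $n$, there is a measure $\mu$ on $\RR^n$ with $\Cov(\mu)\preceq\lambda\,\Id$ such that any decomposition into $\Id$-subgaussian components has $\mathcal L\ge\frac n2(\phi_\infty(\lambda)-\eps)$.
\end{proposition}

In the pinning lemma the components are restrictions of $\mu$ to disjoint sets, and the Shannon entropy of $\theta$ is small. Theorem \ref{thm:eldan} has neither feature. Both can be recovered.

\begin{theorem}[Partitions]\label{thm:partition}
For every $\eps>0$ there is $K_\eps<\infty$, depending only on $\eps$, with the following property. For every $\mu$ and every positive definite $L$, there are countably many disjoint Borel sets $S_i$ of positive measure, covering $\mu$-almost all of $\RR^n$, such that
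$$
\sum_i\mu(S_i)\log\frac1{\mu(S_i)}\le\frac{1+\eps}{2}\log\det(\Id+\Cov(\mu)L)
$$
and every $\mu(\,\cdot\,|S_i)*N(0,L^{-1})$ satisfies $\LS(K_\eps L^{-1})$.
\end{theorem}

By Theorem \ref{thm:optimal}, we must have $K_\eps\ge(1+2/\eps)^2$, so the coefficient $\frac12$ is best possible. We do not determine the optimal $K_\eps$ for partitions. We also do not know whether the components in Theorem \ref{thm:main} satisfy a dimension-free log-Sobolev inequality at $t=s$.

\bigskip
\noindent\textbf{Related work.} El Alaoui and Montanari \cite{EM22} reproved Theorem \ref{thm:eldan} by means of a Gaussian channel, with the same averaged conclusions and the loss $\frac12\log\det(\Id+2\Cov(\mu)L)$. Our $\phi_\infty(\lambda)$ is about half of $\log(1+2\lambda)$ for small $\lambda$, and exceeds it by at most $1-\log2$ for large $\lambda$. Proposition \ref{prop:subg} shows that this excess is unavoidable for subgaussian components.

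The closest precedent for nonlinear concentration of components is Austin's theorem \cite{Aus18}. It decomposes measures on product spaces into pieces that satisfy a Hamming transportation inequality with an additive error, and we borrow its principle that a poorly concentrated piece should be split further. Wang \cite{Wan26} recently decomposed measures of bounded Gaussian density into subgaussian measures on affine slices.

Our decomposition solves an information bottleneck problem \cite{WW75,TPB99}. The link between the associated convex envelopes and strong data processing inequalities is known \cite{AGKN13}, and Proposition \ref{prop:bottleneck} below adapts it. A log-Sobolev inequality implies strong data processing for the Gaussian channel \cite{KO24}, and the converse holds for log-concave measures; see \cite{CE22,KO24,LZ26}. The main step here is a converse for arbitrary measures, valid after convolution, whose constant is good enough to give Theorem \ref{thm:optimal}. Dimension-free log-Sobolev inequalities for Gaussian convolutions of compactly supported measures were proved in \cite{CCN21}. Two-point mixtures were used as obstructions to such inequalities in \cite{BJPR22}.

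\subsection{Application: the mean-field approximation for Ising and Potts models}

Let $\nu=\nu_1\otimes\dots\otimes\nu_n$, where each $\nu_i$ is a probability measure on the unit ball of $\RR^k$. The Ising model corresponds to $k=1$ with $\nu_i$ uniform on $\{\pm1\}$, and the Potts model to $\nu_i$ uniform on the standard basis. Consider the Hamiltonian
$$
f(\sigma)=\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle,\qquad\sigma\in(\RR^k)^n,
$$
where $J$ is a symmetric $nk\times nk$ matrix. We assume that its diagonal $k\times k$ blocks $J_{ii}$ vanish; such terms can always be absorbed in the $\nu_i$. Put $Z=\int e^fd\nu$ and $d\mu=Z^{-1}e^fd\nu$. The error of the mean-field approximation is
$$
\Delta=\log Z-\sup_{\xi=\xi_1\otimes\dots\otimes\xi_n}\Bigl(\int f\,d\xi+H_\nu(\xi)\Bigr)\ge0.
$$
Write $\|\cdot\|_{S_p}$ for the Schatten norms. For the Ising model, Basak and Mukherjee \cite{BM17} showed that $\Delta=o(n)$ when $\|J\|_{S_2}^2=o(n)$. Jain, Koehler and Risteski \cite{JKR19} proved $\Delta=O((n\|J\|_{S_2})^{2/3})$, Eldan \cite{Eld20} extended this to all Schatten norms, and Augeri \cite{Aug21} proved $\Delta=O(\sqrt n\|J\|_{S_2})$.

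\begin{theorem}\label{thm:mf}
Suppose that $J\preceq L+M$, where $L\succeq0$ and $M$ is symmetric with $\|M\|_{S_\infty}\le\frac18$. Then
$$
\Delta\le3\log\det(\Id+\Cov(\mu)L)+6\|M\|_{S_2}^2+\sum_{i=1}^n\Tr\,(M_{ii})_+,
$$
where $(M_{ii})_+$ is the positive part of the $i$-th diagonal block of $M$.
\end{theorem}

Taking $M=0$ and $L=(J^2)^{1/2}$ gives the bound of \cite{Eld20}. The gain is that the small eigenvalues of $J$ can be put in $M$, where they contribute quadratically.

\begin{corollary}\label{cor:mf}
Let $T=\sum_j\min(\alpha_j^2,|\alpha_j|)$, where $\alpha_j$ are the eigenvalues of $J$, and let $r$ be the number of eigenvalues larger than $\frac18$. Then
\begin{equation}\label{eq:mf1}
\Delta\le30\,T+3r\log(1+n/r),
\end{equation}
where the last term is zero if $r=0$. In particular, if $1\le p\le2$ and $\|J\|_{S_p}^p\le F$, then
\begin{equation}\label{eq:mf2}
\Delta\le C\,F\log(2+n/F).
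\end{equation}
Conversely, for $1\le p\le2$ and $1\le F\le n/2$, there is an Ising model with $\|J\|_{S_p}^p\le F$ and $\Delta\ge c\,F\log(2+n/F)$. Here $C,c>0$ are universal constants.
\end{corollary}

\begin{remark}
Theorem \ref{thm:mf} needs only the averaged covariance bound from the decomposition. Its new ingredient is to retain the relative entropy between a component and the product of its marginals, which the argument of \cite{Eld20} discards. Bounds of order $\|J\|_{S_2}^2$ were known under strong log-concavity \cite{LMY24}. The idea of separating the large eigenvalues from the bulk was used for sampling in \cite{KLR22}.
\end{remark}

\begin{example}\emph{Regular graphs.}
Let $J=\frac\beta dA$, where $A$ is the adjacency matrix of a $d$-regular graph, $d\ge2$, and $\beta$ is fixed. Then $\|J\|_{S_2}^2=\beta^2n/d$, and \eqref{eq:mf2} gives $\Delta=O(n\log d/d)$ for every such graph. The bound of \cite{Aug21} is $O(n/\sqrt d)$. If all eigenvalues of $A$ but one are $O(\sqrt d)$ and $d$ is large, then $r\le1$ and \eqref{eq:mf1} gives $\Delta=O(n/d+\log n)$.
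\end{example}

\section{Preliminaries and a variational construction}\label{sec:constr}

By a linear change of variables, it is enough to prove Theorems \ref{thm:main} and \ref{thm:partition} when $L=\Id$ and $\Cov(\mu)=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. We assume this in their proofs. Write $\gamma_t=N(0,t\,\Id)$ and $P_tg=g*\gamma_t$, let $W_2$ be the quadratic Wasserstein distance, and set
$$
D_s(\eta\|\rho)=D(\eta*\gamma_s\|\rho*\gamma_s),\qquad I_s(\rho)=I(X;X+G),
$$
where $X\sim\rho$ and $G\sim\gamma_s$ are independent and $I$ denotes mutual information. Since Gaussians maximize entropy for given variances,
\begin{equation}\label{eq:capacity}
I_s(\rho)\le\frac12\sum_i\log\bigl(1+\Var_\rho(x_i)/s\bigr).
\end{equation}
We will often use the variational formulas
\begin{equation}\label{eq:DV}
D(\eta\|\rho)=\sup_u\Bigl(\int u\,d\eta-\log\int e^ud\rho\Bigr),\qquad\log\int e^ud\rho=\sup_\eta\Bigl(\int u\,d\eta-D(\eta\|\rho)\Bigr).
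\end{equation}
In the first, $u$ ranges over bounded continuous functions. In the second, it is enough to consider $\eta$ with bounded density with respect to $\rho$.

Let $\GG_s$ be the set of probability measures $\rho$ that satisfy the strong data processing inequality
\begin{equation}\label{eq:sdpi}
D_s(\eta\|\rho)\le\frac1{1+s}D(\eta\|\rho)\qquad\text{for all }\eta.
\end{equation}
By \eqref{eq:DV}, this is equivalent to
$$
\int e^{(1+s)P_su}d\rho\le\Bigl(\int P_s(e^u)\,d\rho\Bigr)^{1+s}\qquad\text{for all bounded continuous }u.
$$
Hence $\GG_s$ is weakly closed. We identify a decomposition of $\mu$ with a probability measure $m$ on the space of probability measures whose barycenter is $\mu$.

\begin{proposition}\label{prop:bottleneck}
If $\Var_\mu(x_i)\le\lambda_i$ for all $i$, then $\mu$ has a decomposition with all components in $\GG_s$ and $\mathcal L\le\frac12\sum_i\phi_s(\lambda_i)$.
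\end{proposition}

\begin{proof}
Suppose first that $\mu$ has finite support. The function
$$
\psi(\rho)=D(\rho\|\mu)+(1+s)I_s(\rho)
$$
is continuous on the simplex of probability measures on that support. By compactness, some decomposition $m$ minimizes $\int\psi\,dm$. By Carath\'eodory's theorem, we may take $m$ finitely supported.

Let $\rho$ be an atom of $m$ and let $\eta\ll\rho$. For small $\eps>0$, $\rho'=(\rho-\eps\eta)/(1-\eps)$ is a probability measure, and $D(\rho'\|\rho)=O(\eps^2)$. Splitting $\rho$ into $\eta$ and $\rho'$ cannot decrease $\int\psi\,dm$. By the chain rule,
\begin{align*}
0&\le\eps\psi(\eta)+(1-\eps)\psi(\rho')-\psi(\rho)\\
&=\eps\bigl[D(\eta\|\rho)-(1+s)D_s(\eta\|\rho)\bigr]+(1-\eps)\bigl[D(\rho'\|\rho)-(1+s)D_s(\rho'\|\rho)\bigr].
\end{align*}
The last term is at most $O(\eps^2)$. Dividing by $\eps$ and letting $\eps\to0$ shows that $\rho\in\GG_s$.

To bound the loss, we compare $m$ with another decomposition. Let $X\sim\mu$. For each $i$ with $\lambda_i>1$, let $U_i$ be $X_i$ plus an independent Gaussian of variance $\lambda_i/(\lambda_i-1)$, and let $U$ be the vector of these $U_i$. As in \eqref{eq:capacity}, $I(X;U)\le\frac12\sum_i\log_+\lambda_i$. Comparison with the best linear estimator gives $\EE\,\Var(X_i|U)\le\min(\lambda_i,1)$ for all $i$. The conditional laws of $X$ given $U$ form a decomposition of $\mu$. Thus minimality, \eqref{eq:capacity} and Jensen's inequality give
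$$
\mathcal L\le\int\psi\,dm\le I(X;U)+\frac{1+s}{2}\sum_i\log\Bigl(1+\frac{\min(\lambda_i,1)}{s}\Bigr)=\frac12\sum_i\phi_s(\lambda_i).
$$

For general $\mu$, let $\mu^j$ be the law of $\EE[X|\mathcal F_j]$, where the finite $\sigma$-algebras $\mathcal F_j$ increase to $\sigma(X)$. Then $\mu^j\to\mu$ weakly and $\Var_{\mu^j}(x_i)\le\lambda_i$. Let $m_j$ be the decomposition of $\mu^j$ constructed above. We have $\iint|x|^2d\rho\,dm_j(\rho)\le\EE|X|^2$, and the sets $\{\rho:\int|x|^2d\rho\le R\}$ are weakly compact. So the $m_j$ are tight, and a subsequence converges to some $m$. This $m$ has barycenter $\mu$ and is supported on the closed set $\GG_s$.

Along the subsequence, the measures $\pi_j=m_j(d\rho)\rho(dx)$ converge to $\pi=m(d\rho)\rho(dx)$, as one sees by testing against products of bounded continuous functions. The loss of $m_j$ is $D(\pi_j\|m_j\otimes\mu^j)$, and that of $m$ is $D(\pi\|m\otimes\mu)$. Lower semicontinuity of relative entropy finishes the proof.
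\end{proof}

\section{Proof of the decomposition theorems}

We must turn \eqref{eq:sdpi}, which concerns perturbations of $\rho$, into inequalities that concern perturbations of $\rho*\gamma_t$. Let $Q=g\cdot(\rho*\gamma_t)$ be a probability measure, and let $(X,W)$ have law $g(x+w)\rho(dx)\gamma_t(dw)$. Then $X+W\sim Q$, and $X$ has law $\eta=(P_tg)\rho$. Let $Q_x$ be the law of $W$ given $X=x$. The chain rule gives
\begin{equation}\label{eq:chain}
D(Q\|\rho*\gamma_t)=D(\eta\|\rho)+\cE,\qquad\text{where }\cE=\int D(Q_x\|\gamma_t)\,d\eta(x).
\end{equation}

\begin{lemma}\label{lem:T}
If $\rho\in\GG_s$ has a finite second moment, then $\rho*\gamma_s$ satisfies $\TT((1+s)\Id)$ and $\rho$ is $\Id$-subgaussian.
\end{lemma}

\begin{proof}
Write $P=\rho*\gamma_s$, and let $Q^0$ satisfy $D(Q^0\|P)<\infty$. Given $Q^j$, define $\eta_j$ and $\cE_j$ as above with $t=s$, and put $Q^{j+1}=\eta_j*\gamma_s$. Talagrand's inequality for $\gamma_s$, applied conditionally on $X$, gives $W_2(Q^j,Q^{j+1})^2\le2s\cE_j$. By \eqref{eq:chain} and \eqref{eq:sdpi},
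$$
D(Q^j\|P)\ge\cE_j+(1+s)D(Q^{j+1}\|P).
$$
Hence $Q^j\to P$ in total variation, and $\sum_{j\ge0}(1+s)^j\cE_j\le D(Q^0\|P)$. By lower semicontinuity of $W_2$ and the Cauchy--Schwarz inequality,
$$
W_2(Q^0,P)^2\le\Bigl(\sum_{j\ge0}\sqrt{2s\cE_j}\Bigr)^2\le2s\sum_{j\ge0}(1+s)^{-j}\,D(Q^0\|P)=2(1+s)D(Q^0\|P).
$$

Now let $a$ be the mean of $P$. For every $Q$ with bounded density with respect to $P$,
$$
\int\langle v,y-a\rangle\,dQ\le|v|\,W_2(Q,P)\le\tfrac{1+s}{2}|v|^2+D(Q\|P).
$$
By \eqref{eq:DV}, $P$ is $(1+s)\Id$-subgaussian. Dividing its Laplace transform by that of $\gamma_s$ proves the second claim.
\end{proof}

The next lemma is the key to the log-Sobolev inequality. It says that if most of the relative entropy in \eqref{eq:chain} is carried by $\eta$, then $D(\eta\|\rho)$ nearly survives convolution up to any earlier time. The proof uses the coupling argument familiar from log-Harnack inequalities.

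\begin{lemma}\label{lem:bridge}
Let $\rho$ be any probability measure and let $0<s<t$. Suppose that $g$ is continuous, bounded, and bounded away from zero. Then, in the notation of \eqref{eq:chain},
$$
D_s(\eta\|\rho)\ge D(\eta\|\rho)-\frac{s}{t-s}\,\cE.
$$
\end{lemma}

\begin{proof}
Put $g_s=P_{t-s}g$. We claim that for every $x$,
\begin{equation}\label{eq:pointwise}
\log P_tg(x)-P_s(\log g_s)(x)\le\frac{s}{t-s}D(Q_x\|\gamma_t).
\end{equation}
By translating and rescaling $g$, we may assume that $x=0$ and $P_tg(0)=1$. Then $Q_0=g\gamma_t$, and the left-hand side is $D(\gamma_s\|g_s\gamma_s)$.

Let $(W,W')$ be an optimal coupling of $\gamma_t$ and $g\gamma_t$, and let $V\sim\gamma_{s(t-s)/t}$ be independent of it. The pair $(\frac stW+V,W)$ is distributed as a Brownian motion at times $s$ and $t$. Consequently $\frac stW+V\sim\gamma_s$ and $\frac stW'+V\sim g_s\gamma_s$. Joint convexity of relative entropy and Talagrand's inequality for $\gamma_t$ give
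$$
D(\gamma_s\|g_s\gamma_s)\le\frac{(s/t)^2\,\EE|W-W'|^2}{2s(t-s)/t}\le\frac{s}{t-s}D(g\gamma_t\|\gamma_t),
$$
which is \eqref{eq:pointwise}.

Since $\int g_s\,d(\rho*\gamma_s)=1$, taking $u=\log g_s$ in \eqref{eq:DV} gives $D_s(\eta\|\rho)\ge\int P_s(\log g_s)\,d\eta$. Also $\int\log P_tg\,d\eta=D(\eta\|\rho)$. It remains to integrate \eqref{eq:pointwise} against $\eta$.
\end{proof}

We state the consequence with an additive error, which will be needed for partitions.

\begin{lemma}\label{lem:LS}
Let $\kappa<1$ and $B\ge0$. Suppose that $D_s(\eta\|\rho)\le\kappa D(\eta\|\rho)+B$ whenever $d\eta/d\rho$ is bounded. Then for $t>s$ and $P=\rho*\gamma_t$,
$$
\Ent_P(f^2)\le2t\Bigl(1+\frac{s}{(1-\kappa)(t-s)}\Bigr)\int|\nabla f|^2dP+\frac{B}{1-\kappa}\int f^2dP
$$
for all smooth $f$ such that $f$ and $\nabla f$ are bounded.
\end{lemma}

\begin{proof}
Replacing $f$ by $\sqrt{f^2+\delta}$ and letting $\delta\to0$, we may assume that $g=f^2$ is bounded away from zero. Normalize so that $\int g\,dP=1$. Lemma \ref{lem:bridge} and the hypothesis give $(1-\kappa)D(\eta\|\rho)\le\frac s{t-s}\cE+B$. The log-Sobolev inequality for $\gamma_t$ gives
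$$
\cE=\int\Ent_{\gamma_t}\bigl(f^2(x+\cdot)\bigr)\,d\rho(x)\le2t\int|\nabla f|^2dP.
$$
Insert both bounds in \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the decomposition from Proposition \ref{prop:bottleneck}, and discard the null set of components with infinite second moment. The second inequality in \eqref{eq:loss} holds because $\phi_s(\lambda)$ equals $(1+s)\log(1+\lambda/s)$ on $[0,1]$ and has a smaller derivative for $\lambda>1$. Properties 1 and 2 follow from Lemma \ref{lem:T}. Property 3 is Lemma \ref{lem:LS} with $\kappa=1/(1+s)$ and $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}, part 1]
Let $s=1/\sqrt K$ and $t=1/(\sqrt K-1)$. Then
$$
t>s,\qquad\frac{1+t}{t-s}=K,\qquad\frac{(1+s)t}{2s}=c(K).
$$
Apply Theorem \ref{thm:main} to the matrix $tL$. By Property 3, every $\mu_\theta*N(0,L^{-1})$ satisfies $\LS(KL^{-1})$. The bound on the loss follows from \eqref{eq:loss} and $\log(1+\frac ts\lambda)\le\frac ts\log(1+\lambda)$.
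\end{proof}

For partitions we need two published results.
\begin{itemize}
\item \emph{Cheeger's inequality} \cite[Theorem 2.1]{LS88}. Let $(X,X')$ be an exchangeable pair with marginal $\rho$. If $\PP(X\in S,X'\notin S)\ge\alpha\rho(S)\rho(S^c)$ for all measurable $S$, then $\EE(u(X)-u(X'))^2\ge\frac{\alpha^2}4\Var_\rho(u)$ for all $u\in L^2(\rho)$.
\item \emph{Tightening} \cite[Proposition 5.1.3]{BGL14}. If $\Ent_P(f^2)\le2C_1\int|\nabla f|^2dP+C_2\int f^2dP$ and $\Var_P(f)\le C_3\int|\nabla f|^2dP$ for all $f$, then $P$ satisfies $\LS\bigl((C_1+C_3(1+C_2/2))\Id\bigr)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Put $\beta=\sqrt{1+\eps}$ and $s=1/\beta$, and let $\hh$ be the binary entropy function.

\emph{Step 1: the partition.} Let $X\sim\mu$, and let $Y=X+G$ with $G\sim\gamma_s$ independent of $X$. We consider countable Borel partitions $\cP$ up to null sets, and write $\cP(x)$ for the cell containing $x$ and $H(\cP)$ for the Shannon entropy of $\cP(X)$. Call $\cP$ \emph{admissible} if $H(\cP)\le\beta I(\cP(X);Y)$. By data processing and \eqref{eq:capacity}, an admissible partition satisfies
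$$
H(\cP)\le\beta I_s(\mu)\le\frac\beta2\sum_i\log(1+\beta\lambda_i)\le\frac{1+\eps}2\sum_i\log(1+\lambda_i).
$$
Start with the trivial partition $\cP_1$, which is admissible. Let $\cP_{j+1}$ be an admissible refinement of $\cP_j$ whose entropy is within $1/j$ of the supremum over all such refinements. Put $\cP(x)=\bigcap_j\cP_j(x)$. By monotone convergence,
$$
\int\log\frac1{\mu(\cP(x))}\,d\mu(x)=\lim_jH(\cP_j)<\infty.
$$
So almost every point lies in a cell of positive measure, and $\cP$ is a countable partition with $H(\cP)=\lim H(\cP_j)$. It is admissible because $I(\cP_j(X);Y)\le I(\cP(X);Y)$. By construction, no admissible refinement of $\cP$ has larger entropy.

Let $\rho$ be $\mu$ conditioned on a cell of $\cP$, and from now on let $X\sim\rho$. For every Borel set $S$,
\begin{equation}\label{eq:sets}
\beta I(\mathbf 1_S(X);X+G)\le\hh(\rho(S)).
\end{equation}
Otherwise, by the chain rule, splitting the cell along $S$ would give an admissible refinement of larger entropy. We show that \eqref{eq:sets} implies the log-Sobolev inequality for $P=\rho*\gamma_1$.

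\emph{Step 2: a defective inequality.} If $p=\rho(S)>0$, then the mutual information in \eqref{eq:sets} is at least $pD_s(\rho(\cdot|S)\|\rho)$, and $\hh(p)\le p\log(e/p)$. Thus $\beta D_s(\rho(\cdot|S)\|\rho)\le\log(e/p)$.

Let $\eta=g\rho$ with $g$ bounded, and put $p_r=\rho(g>r)$. Then $r\mapsto p_r$ is a probability density on $(0,\infty)$, and $\eta=\int_0^\infty\rho(\cdot\,|\,g>r)\,p_r\,dr$. Let $\delta=(\beta-1)/2$. We use convexity of $D_s$, and then nonnegativity of the relative entropy of $p_r$ with respect to the density $\delta(1+r)^{-1-\delta}$:
$$
\beta D_s(\eta\|\rho)\le1+\int_0^\infty p_r\log\frac1{p_r}\,dr\le1+\log\frac1\delta+(1+\delta)\int_0^\infty p_r\log(1+r)\,dr.
$$
The last integral is at most $\int g\log(1+g)\,d\rho\le D(\eta\|\rho)+1$. So Lemma \ref{lem:LS} applies with $t=1$, $\kappa=(1+\delta)/\beta<1$, and $B$ depending only on $\eps$.

\emph{Step 3: the Poincar\'e inequality.} Let $Y_1=X+G_1$ with $G_1\sim\gamma_1$ independent of $X$, and let $X'$ be a conditionally independent copy of $X$ given $Y_1$. Fix $S$ with $0<p=\rho(S)\le\frac12$. Put $q=\PP(X\in S|Y_1)$, and write $\EE\min(q,1-q)=zp$, so that $z\le1$. Since $s<1$, data processing and \eqref{eq:sets} give $\EE\,\hh(q)\ge(1-1/\beta)\hh(p)$. On the other hand, by concavity,
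$$
\EE\,\hh(q)\le\hh(zp)\le zp\log\frac e{zp}\le z\log_2\Bigl(\frac{2e}z\Bigr)\,\hh(p).
$$
Hence $z\ge z_0$ for some $z_0>0$ depending only on $\eps$, and $\PP(X\in S,X'\notin S)=\EE\,q(1-q)\ge z_0p/2$. By symmetry in $S$ and $S^c$, Cheeger's inequality applies with $\alpha=z_0/2$.

Given $f$, put $u=P_1f$. The Gaussian Poincar\'e inequality gives $\EE(f(Y_1)-u(X))^2\le\int|\nabla f|^2dP$. Since $(X',Y_1)$ has the same law as $(X,Y_1)$, we get $\EE(u(X)-u(X'))^2\le4\int|\nabla f|^2dP$. Therefore
$$
\Var_P(f)=\Var_\rho(u)+\EE(f(Y_1)-u(X))^2\le\Bigl(\frac{64}{z_0^2}+1\Bigr)\int|\nabla f|^2dP.
$$
Tightening the inequality of Step 2 completes the proof.
\end{proof}

\section{Optimality}

Both lower bounds use a uniform measure on $N$ points, chosen so that every allowed component has negligible Shannon entropy $H$. For such a measure, $\mathcal L=\log N-\EE H(\mu_\theta)$. We start with a one-dimensional estimate.

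\begin{lemma}\label{lem:twopoint}
Let $K>1$ and $0<r<c(K)$. For all large $a$ and all $p\in[e^{-ra^2},\frac12]$, the measure $P=(1-p)N(0,1)+pN(a,1)$ does not satisfy $\LS(K)$.
\end{lemma}

\begin{proof}
The number $c(K)$ is the larger root of $(K-1)(b-\frac12)^2=2b$, and $\frac12$ lies between the roots. Thus $(K-1)(r-\frac12)_+^2<2r$. For $\delta<\frac12$, the function $b\mapsto(b-\frac12+\delta)_+^2/b$ is nondecreasing. So we can fix $\delta\in(0,\frac12)$ with
\begin{equation}\label{eq:delta}
(K-1)(b-\tfrac12+\delta)_+^2\le2(1-\delta)b\qquad\text{for all }b\in(0,r].
\end{equation}
Write $p=e^{-ba^2}$, put $v=a(b-\frac12+\delta)_+$, and let $Q=N(a+v,1)$. With $w(y)=\frac{1-p}pe^{a^2/2-ay}$, we have
$$
\log\frac{dQ}{dP}(y)=ba^2+v(y-a)-\frac{v^2}2-\log(1+w(y)),\qquad\Bigl(\log\frac{dQ}{dP}\Bigr)'=v+\frac{aw}{1+w}.
$$
If $G$ is a standard Gaussian, then $w(a+v+G)\le e^{-\delta a^2-aG}$, so $\int w^\delta dQ\le e^{-\delta^2a^2/2}$. Both $\log(1+w)$ and $w/(1+w)$ are at most $w^\delta/\delta$. Hence, as $a\to\infty$, uniformly in $p$,
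$$
2D(Q\|P)=2ba^2+v^2+o(1),\qquad\int\Bigl|\Bigl(\log\frac{dQ}{dP}\Bigr)'\Bigr|^2dQ=v^2+o(1).
$$
The inequality $\LS(K)$ for $f=\sqrt{dQ/dP}$ would give $2ba^2\le(K-1)v^2+o(1)$. By \eqref{eq:delta}, this implies $2\delta ba^2\le o(1)$. But $ba^2=\log(1/p)\ge\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}, part 2]
Choose $c<r'<r<c(K)$. For large $a$, let $N=\lfloor e^{r'a^2}\rfloor$, and let $\mu$ be uniform on the points $ae_1,\dots,ae_N$ of $\RR^N$. Then $\Tr\,\Cov(\mu)\le a^2$.

Suppose that $\rho=\sum_ip_i\delta_{ae_i}$ and that $\rho*\gamma_1$ satisfies $\LS(K\,\Id)$. Its $i$-th marginal, $(1-p_i)N(0,1)+p_iN(a,1)$, then satisfies $\LS(K)$. By Lemma \ref{lem:twopoint}, each $p_i$ is either larger than $\frac12$ or smaller than $e^{-ra^2}$. So all but $e^{-(r-r')a^2}$ of the mass of $\rho$ is on a single point, and
$$
H(\rho)\le\log2+e^{-(r-r')a^2}\log N=O(1).
$$
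Every decomposition of the required kind therefore has $\mathcal L\ge r'a^2-O(1)>ca^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subg}]
Choose $\tau\in(0,1)$ and $R>0$ with $\phi_\infty(\lambda)-\eps<2R<\phi_\infty(\tau^2\lambda)$. Let $N=\lceil e^{nR}\rceil$, and let $x_1,\dots,x_N$ be independent uniform points on the centered sphere of radius $\sqrt{\tau\lambda n}$. Let $\mu$ be the uniform measure on these points. Since
$$
\EE\Bigl\|\frac1N\sum_ix_i^{\otimes2}-\tau\lambda\,\Id\Bigr\|_{S_2}^2\le\frac{(\lambda n)^2}N,
$$
we have $\Cov(\mu)\preceq\lambda\,\Id$ with probability tending to one.

The part of the sphere inside a ball lies on the boundary of a convex subset of that ball. Surface area is monotone on convex bodies, so for all $a\in\RR^n$ and $w>0$,
$$
\PP(|x_1-a|^2\le nw)\le\min\bigl(1,w/(\tau\lambda)\bigr)^{(n-1)/2}.
$$
Also $\tau w+\log_+(\tau\lambda/w)\ge\phi_\infty(\tau^2\lambda)$ for all $w>0$. Consequently,
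$$
\EE\,e^{-\tau|x_1-a|^2/2}=\int_0^\infty\frac{\tau n}2e^{-\tau nw/2}\,\PP(|x_1-a|^2\le nw)\,dw\le n\,e^{-\frac{n-1}2\phi_\infty(\tau^2\lambda)}.
$$
Thus $Z(a)=\sum_ie^{-\tau|x_i-a|^2/2}$ has expectation at most $1$ for large $n$. Its terms are independent and lie in $[0,1]$, so $\EE e^{Z(a)}\le e^{e-1}$ and $\PP(Z(a)>n^2)\le e^{2-n^2}$. The ball $|a|\le\sqrt{\lambda n}$ has a $\frac1n$-net of size $e^{O(n\log n)}$, and moving $a$ by $\frac1n$ within this ball changes $Z(a)$ by a factor $1+o(1)$. We can therefore fix distinct points $x_i$ such that $\Cov(\mu)\preceq\lambda\,\Id$ and $Z(a)\le2n^2$ on the whole ball.

Let $\rho=\sum_ip_i\delta_{x_i}$ be $\Id$-subgaussian with mean $a$. Taking $v=x_i-a$ in the definition gives $p_i\le e^{-|x_i-a|^2/2}$. By Jensen's inequality,
$$
(1-\tau)H(\rho)\le\log\sum_ip_i^\tau\le\log Z(a)\le\log(2n^2).
$$
Hence $\mathcal L\ge nR-O(\log n)$, which is enough.
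\end{proof}

\section{The mean-field approximation}

For a measure $\rho$ on $(\RR^k)^n$, let $\xi(\rho)$ be the product of its $n$ marginals. The following lemma is a dual form of the Hanson--Wright inequality, and we prove it by the decoupling argument of \cite{RV13}.

\begin{lemma}\label{lem:HW}
Let $\rho$ be supported on a product of $n$ unit balls, and let $M$ be symmetric with $\|M\|_{S_\infty}\le\frac18$. Then
$$
\Tr(M\Cov(\rho))\le D(\rho\|\xi(\rho))+6\|M\|_{S_2}^2+\sum_i\Tr\,(M_{ii})_+.
$$
\end{lemma}

\begin{proof}
The diagonal blocks of $\Cov(\rho)$ lie between $0$ and $\Id$, so they contribute at most $\sum_i\Tr\,(M_{ii})_+$. The other blocks contribute $\int u\,d\rho$, where $u=\sum_{i\ne j}\langle y_i,M_{ij}y_j\rangle$ and $y_i=\sigma_i-\int\sigma_i\,d\rho$. By \eqref{eq:DV}, it suffices to show that $\log\int e^ud\xi(\rho)\le6\|M\|_{S_2}^2$.

Under $\xi(\rho)$ the $y_i$ are independent, and they are $\Id$-subgaussian by Hoeffding's lemma. For a uniformly random $S\subset[n]$, let $B=(M_{ij})_{i\in S,j\notin S}$. Then $u=4\,\EE_S\langle y_S,By_{S^c}\rangle$. Fix $S$, let $b_j\le\frac18$ be the singular values of $B$, and let $G$ be an independent standard Gaussian vector. Using subgaussianity twice,
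$$
\EE e^{4\langle y_S,By_{S^c}\rangle}\le\EE e^{8|By_{S^c}|^2}=\EE e^{4\langle G,By_{S^c}\rangle}\le\EE e^{8|B^TG|^2}=\prod_j(1-16b_j^2)^{-1/2}\le e^{\frac{32}3\|B\|_{S_2}^2}.
$$
Since $2\|B\|_{S_2}^2\le\|M\|_{S_2}^2$, Jensen's inequality in $S$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
By continuity, we may assume that $L$ is positive definite. Apply Theorem \ref{thm:main} with $s=1$, and put $\xi_\theta=\xi(\mu_\theta)$. Because the diagonal blocks of $J$ vanish and $\nu$ is a product,
$$
\int f\,d\mu_\theta=\int f\,d\xi_\theta+\Tr(J\Cov(\mu_\theta)),\qquad H_\nu(\mu_\theta)=H_\nu(\xi_\theta)-D(\mu_\theta\|\xi_\theta).
$$
We have $\log Z=\int f\,d\mu+H_\nu(\mu)=\mathcal L+\EE[\int f\,d\mu_\theta+H_\nu(\mu_\theta)]$. Together with $J\preceq L+M$ and Lemma \ref{lem:HW}, this yields
\begin{align*}
\Delta&\le\mathcal L+\EE\bigl[\Tr(J\Cov(\mu_\theta))-D(\mu_\theta\|\xi_\theta)\bigr]\\
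&\le\mathcal L+\EE\,\Tr(L\Cov(\mu_\theta))+6\|M\|_{S_2}^2+\sum_i\Tr\,(M_{ii})_+.
\end{align*}
As in \cite{Eld20}, the matrix $\EE\,L^{1/2}\Cov(\mu_\theta)L^{1/2}$ is bounded above by both $\Id$ and $L^{1/2}\Cov(\mu)L^{1/2}$. Computing its trace in an eigenbasis of the latter, whose eigenvalues are $\lambda_j$, gives
$$
\EE\,\Tr(L\Cov(\mu_\theta))\le\sum_j\min(\lambda_j,1)\le2\log\det(\Id+\Cov(\mu)L).
$$
The theorem now follows from \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mf}]
Let $L=(J-\frac18\Id)_+$, $N=(-J-\frac18\Id)_+$ and $M=J-L+N$. Then $J\preceq L+M$, and the eigenvalues of $M$ are those of $J$ truncated to $[-\frac18,\frac18]$. Therefore
$$
\|M\|_{S_2}^2\le T,\qquad\Tr\,L+\Tr\,N\le8T,\qquad r\le64T.
$$
Since $M_{ii}=N_{ii}-L_{ii}\preceq N_{ii}$, we also have $\sum_i\Tr\,(M_{ii})_+\le\Tr\,N$.

Let $\ell_1,\dots,\ell_r$ be the nonzero eigenvalues of $L$, and let $v_1,\dots,v_r$ be the variances of $\mu$ along corresponding orthonormal eigenvectors. Then $\sum_jv_j\le\Tr\,\Cov(\mu)\le n$. By Hadamard's inequality and concavity of the logarithm,
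$$
\log\det(\Id+\Cov(\mu)L)\le\sum_{j\le r}\log(1+\ell_jv_j)\le\sum_{j\le r}\bigl(\ell_j+\log(1+v_j)\bigr)\le\Tr\,L+r\log(1+n/r).
$$
Theorem \ref{thm:mf} now gives \eqref{eq:mf1}. The bound \eqref{eq:mf2} follows because $T\le\|J\|_{S_p}^p$ for $1\le p\le2$, and $x\mapsto x\log(1+n/x)$ is increasing.

For the converse we use disjoint critical Curie--Weiss models. Take $\lfloor F\rfloor$ disjoint groups of $q=\lfloor n/\lfloor F\rfloor\rfloor\ge2$ spins. Let $J_{ij}=\frac1{2q}$ if $i\ne j$ lie in the same group, let $J_{ij}=0$ otherwise, and let $h=0$. The absolute values of the eigenvalues of each group sum to less than $1$, so $\|J\|_{S_p}^p\le F$.

If $\xi$ is a product measure with mean $y$, then $\int f\,d\xi=\langle y,Jy\rangle\le|y|^2/2$ and $H_\nu(\xi)\le-|y|^2/2$. The mean-field value is therefore $0$, and $\Delta=\lfloor F\rfloor\log Z_q$, where $Z_q$ is the partition function of one group. Jensen's inequality gives $Z_q>1$ for every $q\ge2$. Moreover, $\log\cosh x\ge x^2/2-x^4/12$, so for a standard Gaussian $G$,
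$$
Z_q=e^{-1/2}\,\EE\cosh^q(G/\sqrt q)\ge\frac1{\sqrt{2\pi e}}\int_\RR e^{-x^4/(12q)}dx=c_1q^{1/4}.
$$
Thus $\log Z_q\ge c_2\log q$ for all $q\ge2$, with universal constants $c_1,c_2>0$. Since $\lfloor F\rfloor\ge F/2$ and $q\ge\max(2,n/(2F))$, the lower bound follows.
\end{proof}

\end{document}
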